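# Global attraction to coexisting coherence and incoherence under a common forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one periodic force, applied equally to all units, can make a chimera state the outcome of almost every initial condition in a network of identical Duffing oscillators. This holds for every connected network, every positive damping, every nonzero linear coupling, and every prescribed incoherent domain containing at most half of the units. Under the same force an isolated oscillator is monostable. The chimeras are uniformly hyperbolic attractors with one positive Lyapunov exponent per incoherent unit, and they survive small changes of the parameters. The waveform is a designed one with many harmonics.

---

A network of identical oscillators can divide into a part that moves in unison and a part that does not. Such chimera states [1,2] usually coexist with stable synchrony and need prepared initial conditions, and in finite rings they may be transients [3]. Rigorous persistence results exist for populations of phase oscillators [4], but they are local in phase space. Chimeras that appear to attract almost all initial conditions have been produced by feedback [5]. Zhang et al. [6] found them without feedback in two coupled rings of maps, on the evidence of simulations and experiments. We know of no published proof of this behavior for a network of mechanical oscillators.

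A common external force offers another route. Chandrasekar, Suresh, Senthilkumar and Lakshmanan [7] found numerically that a two-frequency force gives a Duffing oscillator coexisting coherent and incoherent attractors, and that nearest neighbor coupling then produces chimeras. They proposed this coexistence in a single unit as a criterion. Later simulations of driven arrays also rest on bistability [8,9]. Medeiros, Omel'chenko and Feudel [10] used monostable Duffing units with a chaotic saddle, but their chimeras are transient and synchrony remains stable. In all these driven systems, the initial state decides whether a chimera appears.

Here we show that a suitable force removes the need both for prepared states and for a multistable unit. Without coupling, our force synchronizes the whole ensemble from every initial state. With coupling, almost every solution approaches a chimera whose incoherent domain is chosen in advance, up to a symmetry of the network. Nearest neighbor, nonlocal and global couplings are all covered.

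We first separate fast and slow motion, as in Ref. [7], and then use Lie brackets to determine which dynamics the force can impose. The bracket method comes from the control of diffeomorphisms [11], which has also been studied for generic systems with symmetry [12]. Producing hyperbolic attractors by periodic modulation follows Kuznetsov [13]. The new steps are to control a given Duffing network with one scalar input, and to exclude competing attractors in the entire phase space.

We consider

$$\ddot x_i+\alpha\dot x_i-\omega_0^2x_i+\beta x_i^3+\varepsilon(\Delta x)_i=u(t),\qquad(\Delta x)_i=\sum_{j=1}^NA_{ij}(x_j-x_i).\tag{1}$$

The weights $A_{ij}=A_{ji}\ge0$, with $A_{ii}=0$, define a connected network. Let $G$ be the group of permutations that preserve them. Reference [7] treats the nearest neighbor ring with $N=500$, $\alpha=0.5$, $\omega_0=\beta=1$, $\varepsilon=0.06$, and $u$ a sum of two sinusoids.

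**Theorem.** *Let $N\ge2$, $\alpha,\beta>0$, $\omega_0\in\mathbb R$ and $\varepsilon\ne0$. Choose a set $S$ of $m$ nodes with $1\le m\le N/2$, distinct positive multiples $d_i$ of $4$ for $i\in S$, and $0<\delta<1$. There are a trigonometric polynomial $u$, of some period $T$, and a $T$-periodic set of sampling times $t_n$, such that the following hold.*

*(a) An isolated oscillator has a $T$-periodic solution that attracts all its solutions.*

*(b) The period map of Eq. (1) has $N!$ uniformly hyperbolic attractors whose basins together have full Lebesgue measure in $\mathbb R^{2N}$. Each has $m$ positive and $2N-m$ negative Lyapunov exponents.*

*(c) Almost every solution, after relabeling by an element of $G$, satisfies*

$$\limsup_{t\to\infty}|x_i-x_j|\le\delta\quad(i,j\notin S),\qquad\liminf_{t\to\infty}\frac1t\int_0^t(x_i-x_j)^2\,dt'\ge1\quad(i\in S,\ j\ne i).$$

*(d) For these solutions, the snapshots $(x_i(t_n)-d_i)_{i\in S}$ have a limiting distribution within Wasserstein distance $\delta$ of $\nu^{\otimes m}$. Here $\nu$ is a probability measure on $[-1,1]$ with positive variance, independent of all the data.*

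*These properties persist under small changes of $\alpha,\beta,\omega_0,\varepsilon$ and uniformly small $T$-periodic changes of $u$.*

Thus the units outside $S$ stay together at all late times, while those in $S$ fluctuate chaotically and almost independently. Taking $S$ to be an arc of a ring gives a chimera with one incoherent domain of prescribed width.

Three qualifications in the theorem are unavoidable. Synchronous states remain synchronous, so "almost every" cannot be "every". Symmetry forces the relabeling. Finally, $\delta=0$ is impossible for a coherent arc of three or more nodes on the nearest neighbor ring. If $x_1\equiv x_2\equiv x_3$, subtracting the equations for $x_2$ and $x_3$ gives $x_4\equiv x_3$, and so on around the ring.

To construct the force, we begin by separating a fast carrier. On a finite time interval put

$$x_i=y_i+w,\qquad w=f(t)\cos\Omega t,\qquad u=\ddot w+\alpha\dot w-\omega_0^2w+\beta w^3+c(t),\tag{2}$$

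with $f$ and $c$ smooth and vanishing near both ends. The equation for $y_i$ contains $w$ only through $3\beta w^2y_i+3\beta wy_i^2$. As $\Omega\to\infty$, $w$ and $w^2$ converge weakly to $0$ and $f^2/2$. With $p=\dot y+\alpha y/2$, the limiting system is

$$\dot y=p-\tfrac\alpha2y,\qquad\dot p=-\tfrac\alpha2p-\kappa(t)y-Y(y)+c(t)\mathbf 1.\tag{3}$$

Here $Y(y)=\beta y^3+\varepsilon\Delta y$, powers act componentwise, and $\kappa=\frac32\beta f^2-\omega_0^2-\alpha^2/4$.

For bounded, weakly convergent coefficients, solutions and their derivatives with respect to initial data converge uniformly on compact sets, by integration by parts and Gronwall's inequality. Approximating in $L^1$, we may therefore prescribe any piecewise continuous $\kappa\ge0$ and $c$ on a finite interval. We call such a pair a *pulse*. Note that $x_i-x_j=y_i-y_j$ at all times, and $x=y$ at the ends of a pulse.

A map is *realizable* if, on each compact set, it is a $C^1$ limit of the maps from initial to final state produced by pulses. Compositions and smooth $C^1$ limits of realizable maps are realizable. We also need to follow the motion during a pulse. A map is realizable *along* a set $E\subset\mathbb R^N$, depending on the initial state, if the pulses can be chosen to keep $y(t)$ uniformly and arbitrarily close to $[-1,1]E=\{\theta z:|\theta|\le1,\ z\in E\}$.

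**Lemma 1.** *For $\mu>0$ and $s\in\mathbb R$, the map $R_{\mu,s}(y,p)=(\mu(y+sp),0)$ is realizable along the two points $y$ and $\mu(y+sp)$.*

*Proof.* Take $c=0$. Let $\Gamma(t)$ be the $2\times2$ fundamental matrix of Eq. (3) without $Y$, and let $(\rho,\sigma)$ be its first row. Since $\det\Gamma=e^{-\alpha t}$, the substitution $(y,p)=\Gamma(\zeta_1,\zeta_2)$ gives

$$\dot\zeta_1=e^{\alpha t}\sigma Y(y),\qquad\dot\zeta_2=-e^{\alpha t}\rho Y(y),\qquad y=\rho\zeta_1+\sigma\zeta_2.\tag{4}$$

Write $s=\tan\theta$ with $|\theta|<\pi/2$, and fix $L>0$. Apply three constant values of the frequency $\sqrt\kappa$ in succession:

1. $K$, for a quarter of a cycle;
2. $K^2$, for a time $L_K\to L$ with $K^2L_K\equiv\theta\pmod{2\pi}$;
3. $K'=Ke^{-\alpha L/2}\mu^{-1}\cos\theta$, for three quarters of a cycle.

Multiplying the three matrices shows that, as $K\to\infty$, the final value of $\Gamma$ tends to

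$$\begin{pmatrix}\mu&\mu s\\-\mu^{-1}e^{-\alpha L}\cos\theta\sin\theta&\mu^{-1}e^{-\alpha L}\cos^2\theta\end{pmatrix}.$$

In the first stage, $(\rho,\sigma)=(\cos Kt,0)+o(1)$. In the second, both entries are $O(1/K)$. In the third, $(\rho,\sigma)=-(\mu,\mu s)\sin K't'+o(1)$, where $t'$ is the time since that stage began. Hence $\int e^{\alpha t}(\rho^2+\sigma^2)\,dt=O(1/K)$.

On bounded sets, $|Y(y)|\le C|y|$ and $DY$ is bounded. Equation (4) and its variational equation therefore show that $\zeta$ changes by $O(1/K)$ in $C^1$. The formulas for $\rho,\sigma$ give the claim about $y(t)$. Let $K\to\infty$ and then $L\to\infty$. ∎

Let $\mathfrak L$ be the set of smooth vector fields $X$ on $\mathbb R^N$ with the following property. For every real $\tau$, the map $(y,p)\mapsto(e^{\tau X}y,0)$, wherever it is defined, is realizable along the flow line from $y$ to $e^{\tau X}y$. We write $[X,Z]=DZ\,X-DX\,Z$.

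**Lemma 2.** *$\mathfrak L$ is a Lie algebra, closed under $C^1$ convergence on compact sets. It contains $P(\Delta)y$ for every polynomial $P$, and the field with components $v(y_i)$ for every smooth function $v$.*

*Proof.* Suppose that $\psi_h=\mathrm{id}+hX+o(h)$ in $C^1$, and that $(\psi_h,0)$ is realizable with $y(t)$ within $o(1)$ of $[-1,1]y$ as $h\to0^+$. Convergence of Euler's method then realizes $e^{\tau X}$, $\tau>0$, along its flow lines. Applying this to $e^{hX}e^{hZ}$, and to the commutator of $e^{\sqrt hX}$ and $e^{\sqrt hZ}$, shows that $\mathfrak L$ is a Lie algebra. It is closed because flows depend continuously on their fields.

Next linearize Eq. (3) at the origin, with $c=0$ and constant $\kappa>|\varepsilon|\|\Delta\|$. On the eigenspace of $\Delta$ with eigenvalue $\lambda$, the generator is $-\alpha/2+B_\kappa$, where

$$B_\kappa=E_{12}-(\kappa+\varepsilon\lambda)E_{21}$$

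and $E_{ij}$ are the matrix units. We use a standard argument [14]. Take the closure, in $\prod_\lambda SL_2(\mathbb R)$, of all products of matrices $e^{tB_\kappa}$ with $t\ge0$. Every block is elliptic, so negative times are limits of positive ones, and this closure is a Lie group.

Its Lie algebra contains $E_{21}$, by varying $\kappa$. It then contains $\Sigma=[B_\kappa,E_{21}]=E_{11}-E_{22}$ and $[\Sigma,B_\kappa]=2E_{12}+2(\kappa+\varepsilon\lambda)E_{21}$. Since $\varepsilon\ne0$, it contains $E_{12}$ and $\lambda E_{21}$. Further brackets give $P(\lambda)\Sigma$ for every $P$.

So some pulse, of duration $L$, has linearization $e^{-\alpha L/2}$ times a matrix as close as we wish to $e^{\tau P(\Delta)\Sigma}$. Precede it by $R_{\mu,0}$ and follow it by $R_{\mu',0}$, with $\mu'=e^{\alpha L/2}/\mu$. During the middle pulse $y=O(\mu)$, and the cubic term changes the final result by $O(\mu^2)$ in $C^1$. Letting $\mu\to0$ gives $P(\Delta)y\in\mathfrak L$.

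Finally, apply $R_{1,0}$, then $\kappa=0$ and a constant $c$ for time $h$, then $R_{\mu,s}$ with $\mu=e^{\alpha h/2}$. The result is

$$y\mapsto y+hs\,(c\mathbf 1-Y(y))+O(h^2),$$

with $s$ of either sign. Thus $\mathbf 1$, $y$ and $y^3$ belong to $\mathfrak L$. The identities $[\mathbf 1,y^3]=3y^2$ and $[y^2,y^n]=(n-2)y^{n+1}$ give all polynomials $v$, and closedness gives all smooth $v$. ∎

We now show that the coupling lets the force distinguish the nodes as far as symmetry allows. Let $\mathcal U\subset\mathbb R^N$ consist of the vectors with distinct coordinates. Let $\mathcal V\supset\mathcal U$ be the complement of the linear subspaces

$$W_{ij}=\{y:(e^{t\Delta}y)_i=(e^{t\Delta}y)_j\text{ for all }t\},\qquad i\ne j.$$

By analyticity, each $y\in\mathcal V$ has $e^{t\Delta}y\in\mathcal U$ for arbitrarily small $t$. In particular, $G$ acts freely on $\mathcal V$.

The manifold $\mathcal V/G$ is connected. Indeed, $W_{ij}$ has codimension one only if $e_i-e_j$ is an eigenvector of the symmetric matrix $\Delta$. In that case the transposition $(ij)$ lies in $G$ and exchanges the chambers adjacent across $W_{ij}$. Subspaces of higher codimension do not disconnect a chamber.

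Fix a smooth, odd, nondecreasing function $\phi$ with $\phi(d)=2d$ near $0$, $\phi(d)\ge d$ on $[0,1]$, and $\phi(d)=1$ for $d\ge1$. Define

$$(X_0)_i=-y_i+\sum_j\phi(y_i-y_j).\tag{5}$$

**Lemma 3.** *$\mathfrak L$ contains $X_0$ and every smooth $G$-equivariant field with compact support in $\mathcal V$.*

*Proof.* Let $J$ be the weight matrix of the complete graph. For $W=A$ or $J$, a kernel $k(r,s)$ defines a *pair field* with components $\sum_jW_{ij}k(y_i,y_j)$. The kernel $s-r$ gives an element of $\mathfrak L$ in both cases, because connectedness makes the projection onto $\mathbf 1$ a polynomial in $\Delta$. Bracketing with the field $v(y_i)$ replaces $k$ by

$$D_vk=v(r)\partial_rk+v(s)\partial_sk-v'(r)k.$$

Let $a$ be compactly supported in an open interval, and $b,v$ in a disjoint one. Direct calculation gives

$$k_v:=-D_vD_a(s-r)=a'(r)v(s)+v'(r)a(s),$$

$$D_bk_v=(bv''-b'v')(r)\,a(s)+a'(r)\,(bv')(s).$$

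Choose $v_1=r$ and $v_2=r^2/2$ near the support of $b$. Then

$$D_bk_{v_2}-D_{rb}k_{v_1}=2\,b(r)a(s).$$

By approximation, $\mathfrak L$ contains every pair field whose kernel vanishes near $r=s$. The kernel $\phi(r-s)-2(r-s)$ is of this kind, so $X_0\in\mathfrak L$.

Now fix disjoint open intervals $I_1,\dots,I_N$ and functions $a_l\in C_c^\infty(I_l)$, and write $\langle a\rangle=\sum_ja(y_j)$. We claim that the field with components $a_1(y_i)\langle a_2\rangle\cdots\langle a_n\rangle$ lies in $\mathfrak L$ for $2\le n\le N$. For $n=2$ it is a pair field. For the inductive step, replace $a_n$ by a function in $C_c^\infty(I_n)$ whose derivative is $1$ on the support of $a_n$, and bracket with the pair field $a_n(y_i)\langle a_{n+1}\rangle$. Disjointness of the intervals leaves only the required term.

For $n=N$, each interval must contain exactly one coordinate. The field is thus supported on the $N!$ permuted copies of the box $O=I_1\times\dots\times I_N$. On the copy indexed by a permutation $\pi$, use the coordinates $\xi_l=y_{\pi(l)}$. For a function $\chi$ on permutations and a field $Z$ compactly supported in $O$, let $\chi\otimes Z$ equal $\chi(\pi)Z$ on copy $\pi$ and zero elsewhere. Any index can play the role of $1$ above, and sums of products are dense. Hence $1\otimes Z\in\mathfrak L$ for every such $Z$.

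Suppose that $\chi\otimes Z\in\mathfrak L$ for every $Z$. For $l\ne l'$, take $a\in C_c^\infty(I_{l'})$ and $b\in C_c^\infty(I_l)$. On copy $\pi$, the pair field with weights $A$ and kernel $b(r)a(s)$ equals

$$A_{\pi(l)\pi(l')}\,b(\xi_l)a(\xi_{l'})\,\partial_l.$$

Near the support of $Z$, take $a=1$, and either $b=1$ or $b=\xi_l$. We have

$$[\partial_l,\xi_lZ]-[\xi_l\partial_l,Z]=Z+Z_l\partial_l,$$

and the map $Z\mapsto Z+Z_l\partial_l$ is invertible. So the function $\chi(\pi)A_{\pi(l)\pi(l')}$ has the same property as $\chi$.

By polynomial interpolation, the indicator of the condition "$A_{\pi(l)\pi(l')}=A_{ll'}$ for all $l\ne l'$" has this property too. That condition says $\pi\in G$. Therefore $\sum_{g\in G}g_*Z\in\mathfrak L$. A partition of unity now gives all equivariant fields compactly supported in $\mathcal U$.

Last, let $X$ be equivariant and compactly supported in $\mathcal V$, and let $\eta>0$. An invariant partition of unity writes $X=\sum_lX^{(l)}$, where each $Z^{(l)}=(e^{\tau_l\Delta})_*X^{(l)}$ is compactly supported in $\mathcal U$ and $|\tau_l|<\eta$. The map

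$$e^{hX^{(l)}}=e^{-\tau_l\Delta}\,e^{hZ^{(l)}}\,e^{\tau_l\Delta}$$

is realizable with $y(t)$ within $O(\eta)+O(h)$ of $[-1,1]y$. On a fixed compact set, the constant in $O(\eta)$ depends only on $\Delta$. Euler's method realizes $e^{\tau X}$ with an error $O(\eta)$ in the path. Since $\eta$ is arbitrary, $X\in\mathfrak L$. ∎

With these tools we build the dynamics that the network should follow. The field $X_0$ is a gradient field and points inward on all large spheres. If $y_j-y_i=d>0$, monotonicity of $\phi$ gives

$$(X_0)_j-(X_0)_i\ge-d+2\phi(d).$$

At an equilibrium, distinct values therefore differ by more than $1$, and $y_i=\sum_j\operatorname{sign}(y_i-y_j)$. So there are finitely many equilibria. A cluster of $n$ equal coordinates contributes the eigenvalue $-1$ once and the eigenvalue $2n-1$ with multiplicity $n-1$. Hence all equilibria are hyperbolic, and the sinks are the $N!$ permutations of $(1-N,3-N,\dots,N-1)$. On the synchronous line, in contrast, $X_0(y)=-y$.

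We replace each sink by a chimera, using Plykin's example [15]. This is a smooth orientation-preserving embedding $\Psi_0$ of the closed unit disc into its interior. Its chain recurrent set consists of three repelling fixed points and a mixing hyperbolic attractor $\Lambda$ of topological dimension one. Choose the first coordinate to be nonconstant on $\Lambda$, and let $\nu$ be its distribution under the Sinai–Ruelle–Bowen (SRB) measure.

Let $\Psi$ be the product of $m$ copies of $\Psi_0$ and the contraction $z\mapsto z/2$ of $[-1,1]^{N-2m}$. Rounding the corners of its domain gives a smooth ball $B\subset[-1,1]^N$ that $\Psi$ maps into its interior.

Place $N!/|G|$ affine copies $B_r$ of $B$ in $\mathbb R^N$ as follows. The first coordinates of the $m$ discs, shifted by $d_i$, become the $y_i$ with $i\in S$. The other $N-m$ coordinates are scaled into small subintervals of $(0,\delta/2)$, disjoint for different nodes and different $r$. The $N!$ balls $gB_r$, $g\in G$, are then disjoint and lie in $\mathcal U$. In $B_r$,

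$$|y_i-y_j|\le\delta/2\quad(i,j\notin S),\qquad|y_i-y_j|\ge2\quad(i\in S,\ j\ne i).\tag{6}$$

The disc theorem [16] states that two embeddings of a closed ball in a connected manifold of the same dimension differ by a compactly supported ambient isotopy, provided their orientations agree when the manifold is orientable. Apply it in $\mathcal V/G$, one ball at a time, and lift the result. This gives an equivariant diffeomorphism $H$, compactly supported in $\mathcal V$, that takes small round balls about the sinks onto the balls $gB_r$.

The field $X_1=H_*X_0$ differs from $X_0$ only on a compact subset of $\mathcal V$, so $X_1\in\mathfrak L$ by Lemma 3. It points into each $gB_r$. Apply the disc theorem again, inside each $B_r$, and extend by symmetry. We obtain an equivariant isotopy, supported inside the balls, whose final map $H'$ makes

$$F=H'\circ e^{X_1}$$

equal to the affine copy of $\Psi$ on each ball.

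Approximate this isotopy by finitely many autonomous flows. Lemma 3 then shows that

$$Q(y,p)=(F(y),0)$$

is realizable, and that for $y\in gB_r$ it is realizable along $gB_r$.

The balls are trapping, and orbits of $F$ follow those of $e^{X_1}$ until they enter a ball. So the chain recurrent set of $Q$ is a finite disjoint union of mixing, locally maximal hyperbolic sets, which we call *pieces*. A piece is either an unstable equilibrium of $X_1$ or, inside a ball, a product of $j$ copies of $\Lambda$ and $m-j$ repelling points. Exactly $N!$ pieces have $j=m$, and these are attractors.

To make the incoherence visible in time averages, we begin each realization of $Q$ with a holding stage on $[0,L]$. In it, $c=0$ and $\kappa=K^2e^{-2\alpha t}-\alpha^2/4$. The linear equation then has the exact solutions $\cos\vartheta$ and $\sin\vartheta$, where $\vartheta=K(1-e^{-\alpha t})/\alpha$. Let $K\to\infty$ with $\vartheta(L)\in2\pi\mathbb Z$. We have $\rho=\cos\vartheta+O(1/K)$ and $\sigma=O(1/K)$, so Eq. (4) gives, in $C^1$,

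$$y(t)=y(0)\cos\vartheta(t)+o(1),\tag{7}$$

$$p(L)=e^{-\alpha L}p(0)+\tfrac\alpha2(1-e^{-\alpha L})y(0)-\int_0^Le^{-\alpha(L-t)}\rho\,Y(y)\,dt+o(1).$$

Thus $p(L)$ has a $C^1$ bound independent of $L$. Since $Q$ ignores $p$, we can first choose a sufficiently accurate realization of $Q$ and then prepend a holding stage twice as long. The combined pulse still approximates $Q$. From now on, all pulses are of this kind and are converted into forces by Eq. (2).

So far the force is effective only on a compact set. Outside that set it may create attractors of its own, and a more accurate force may simply create others farther away. We remove them by alternating two forces.

Let $V(x)=\sum_i(\beta x_i^4/4-\omega_0^2x_i^2/2)+\varepsilon\,x\cdot\Delta x/2$ and

$$\mathcal E=\tfrac12|\dot x|^2+\tfrac\alpha2x\cdot\dot x+\tfrac{\alpha^2}4|x|^2+V(x).$$

Along solutions of Eq. (1),

$$\dot{\mathcal E}=-\tfrac\alpha2\left(|\dot x|^2+x\cdot\nabla V\right)+u\sum_i\left(\dot x_i+\tfrac\alpha2x_i\right)\le-\gamma\mathcal E+C(1+u^2),\tag{8}$$

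with $\gamma>0$ and $C$ independent of $u$. For a given bound on $|u|$, every sufficiently large sublevel set of $\mathcal E$ is therefore compact, forward invariant, and absorbs bounded sets.

Let $D_0=\{|y|\le R,\ |p|\le1\}$. For large $R$, $Q$ maps $D_0$ into its interior and eventually maps every compact set there. Fix a small accuracy $\eta$, and make the following choices in order.

1. Take a force $u_1$ whose map $Q_1$ is $\eta$-close to $Q$ in $C^1(D_0)$, with path errors at most $\eta$. Let $D_1\supset D_0$ be an absorbing sublevel set for the bound $\|u_1\|_\infty+1$.
2. Choose $n_2$ with $Q^{n_2}(D_1)\subset\operatorname{int}D_0$. Take a force $u_2$ with the same accuracy on $D_0$, whose map $Q_2$ also satisfies $Q_2^{n_2}(D_1)\subset\operatorname{int}D_0$.
3. Let $D_2\supset D_1$ be an absorbing sublevel set for the bound $\|u_1\|_\infty+\|u_2\|_\infty+1$. By Eq. (8), choose $n_1$ with $Q_1^{n_1}(D_2)\subset\operatorname{int}D_1$.

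One period of $u$ consists of $n_1$ copies of $u_1$ followed by $n_2$ copies of $u_2$. The sampling times $t_n$ are the junctions. Every solution eventually lies in $D_2$ at the start of a period. The first block takes it into $D_1$, and the second into $D_0$. It then lies in $D_0$ at all later sampling times, because both $Q_1$ and $Q_2$ map $D_0$ into its interior.

Up to doubling $\eta$, these conditions survive small changes of the parameters and uniformly small changes of $u$. We may thus replace the smooth periodic function $u$ by a Fourier partial sum. The remaining argument uses only these conditions, so it also proves the persistence claim.

Write $P_n$ for the map from $t_n$ to $t_{n+1}$. This sequence has period $M=n_1+n_2$, and the period map is $\Phi=P_{M-1}\circ\dots\circ P_0$. Since $M$ depends on $\eta$, the estimates below must be uniform in $M$.

Solutions of an isolated oscillator are exactly the synchronous solutions of Eq. (1). The synchronous line does not meet $\mathcal V$, so on the synchronous plane $Q(y,p)=(y/e,0)$. For small $\eta$, every $P_n$ is therefore a contraction of the convex intersection of that plane with $D_0$. This proves (a).

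For the network, every sampled solution is eventually an $O(\eta)$-pseudo-orbit of $Q$ in $D_0$. Its limit points are $O(\eta)$-chain recurrent, and the sets of such points shrink to the chain recurrent set as $\eta\to0$. Hence, for small $\eta$, each sampled solution eventually stays in a prescribed small neighborhood of a single piece $Z$.

We use time-dependent structural stability [17], recalling the argument because $Q$ is not invertible. Along any sufficiently fine two-sided pseudo-orbit $z_n$ near $Z$, the operator

$$(v_n)\mapsto\big(v_{n+1}-DQ(z_n)v_n\big)$$

has a uniformly bounded inverse on bounded sequences. This needs invertibility of $DQ$ only in the unstable directions. By the contraction principle, each orbit of $Q$ in $Z$ is shadowed by a unique orbit of $(P_n)$. Conversely, each two-sided orbit of $(P_n)$ near $Z$ is shadowed by a unique orbit of $Q$, which lies in $Z$ by local maximality. We obtain homeomorphisms $h_n:Z\to Z_n$ with

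$$P_n\circ h_n=h_{n+1}\circ Q,\qquad h_{n+M}=h_n.$$

The invariant cones of $Q$ persist for every $P_n$. Thus $Z_0$ is a mixing, locally maximal hyperbolic set of $\Phi$, with the same unstable dimension as $Z$, and it attracts every solution that stays near $Z$. As $\eta\to0$, the $h_n$ tend to the identity and the unstable spaces tend to those of $Q$, uniformly in $n$ and $M$.

Bowen and Ruelle [18] proved the following for such a set of a $C^2$ diffeomorphism. Its basin has Lebesgue measure zero unless it is an attractor. If it is an attractor, almost every point of its basin is generic for the SRB measure. That measure is the unique invariant one whose entropy is at least the integral of $\log J^u$, where $J^u$ is the unstable Jacobian, and equality holds for it.

An attractor contains its unstable manifolds. A piece with $j<m$ has topological dimension at most $j$ but unstable dimension $j+2(m-j)>j$, so its continuation is not an attractor. The same holds for the unstable equilibria. The $N!$ pieces with $j=m$ have trapping neighborhoods that persist, and their unstable dimension is $m$. This proves (b).

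A solution attracted to one of these lies, after relabeling, in some $B_r$ at all late sampling times. Between them, $y(t)$ stays within $O(\eta)$ of $[-1,1]B_r$. The first inequality of (6) then gives the coherence bound in (c). For $i\in S$ and $j\ne i$, Eqs. (6) and (7) show that the mean of $(x_i-x_j)^2$ over a holding stage is at least $2-O(\eta)$, once $K$ is large. These stages occupy two thirds of the time, which completes (c).

For (d), let $\mu_0$ be the SRB measure on $Z_0$ and $\mu_n$ its image at time $t_n$. The snapshots of almost every solution in the basin have limiting distribution $M^{-1}\sum_{n=0}^{M-1}\mu_n$. The measure

$$\bar\mu=\frac1M\sum_{n=0}^{M-1}(h_n^{-1})_*\mu_n$$

is $Q$-invariant on $Z$. The conjugacy and the entropy formula give

$$\operatorname{Ent}(Q,\bar\mu)=\frac{\operatorname{Ent}(\Phi,\mu_0)}M=\frac1M\sum_{n=0}^{M-1}\int\log J^uP_n\,d\mu_n=\int\log J^uQ\,d\bar\mu+o(1)$$

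as $\eta\to0$, uniformly in $M$. Entropy is upper semicontinuous on the expansive set $Z$. Every weak limit of $\bar\mu$ is therefore the SRB measure of $Q$ on $Z$, namely the product of the $m$ Plykin measures. Its projection on the coordinates $y_i-d_i$, $i\in S$, is $\nu^{\otimes m}$. Since the $h_n$ tend to the identity, (d) holds for small $\eta$. This completes the proof of the theorem. ∎

To summarize, a common periodic force can make chimeras the almost certain outcome in any connected network of identical, linearly coupled Duffing oscillators, including the ring of Ref. [7]. The incoherent domain is selected by the waveform, and the initial state decides only among its symmetric images. Since the isolated unit is monostable, the single-oscillator criterion of Ref. [7] is not a necessary condition for chimeras.

The price of this generality is the waveform. It depends on the network, the parameters, $S$ and $\delta$, and we give no bounds on its amplitude, period or number of harmonics. In particular, we do not prove the two-frequency simulations of Ref. [7]. Coherence here refers to displacements. The incoherence is in the amplitudes, as in amplitude chimeras [19], and we make no claim about mean frequencies. Whether a force with few harmonics, or one force for all ring sizes, can achieve the same global attraction remains open.

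---

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).

[4] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[5] G. Bordyugov, A. Pikovsky and M. Rosenblum, Phys. Rev. E **82**, 035205 (2010); J. Sieber, O. E. Omel'chenko and M. Wolfrum, Phys. Rev. Lett. **112**, 054102 (2014).

[6] Y. Zhang, Z. G. Nicolaou, J. D. Hart, R. Roy and A. E. Motter, Phys. Rev. X **10**, 011044 (2020).

[7] V. K. Chandrasekar, R. Suresh, D. V. Senthilkumar and M. Lakshmanan, arXiv:1504.02857.

[8] D. Dudkowski, Y. Maistrenko and T. Kapitaniak, Chaos **26**, 116306 (2016).

[9] M. G. Clerc, S. Coulibaly, M. A. Ferré and R. G. Rojas, Chaos **28**, 083126 (2018).

[10] E. S. Medeiros, O. Omel'chenko and U. Feudel, arXiv:2307.06918.

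[11] A. Agrachev and A. Sarychev, arXiv:2008.12702; P. Berger and D. Turaev, arXiv:2210.14710; B. Kazandjian, E. Pozzoli and M. Sigalotti, arXiv:2509.24960.

[12] A. Agrachev and C. Letrouit, arXiv:2404.08289.

[13] S. P. Kuznetsov, Phys. Rev. Lett. **95**, 144101 (2005).

[14] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972); J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[15] R. V. Plykin, Math. USSR Sb. **23**, 233 (1974); A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995), Sec. 17.2.

[16] M. W. Hirsch, *Differential Topology* (Springer, 1976), Chap. 8, Theorem 3.1.

[17] J. Franks, Invent. Math. **24**, 163 (1974); P.-D. Liu, J. Stat. Phys. **90**, 467 (1998).

[18] R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975); R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975), Chap. 4.

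[19] A. Zakharova, M. Kapeller and E. Schöll, Phys. Rev. Lett. **112**, 154101 (2014).
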